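# Limit shapes and exact expansion speeds for isotropic Brownian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limit shape theorems for sets carried by stochastic flows have been known only in the plane, and without a formula for the speed. We prove an almost sure shape theorem in every dimension for incompressible isotropic Brownian flows of finite range, and we upgrade van Bargen's planar theorem to an almost sure one. We also compute speeds exactly. For a natural class of flows in high dimension, a $k$-dimensional surface with $k\le d/C$ expands at speed $\sqrt{k(d-k)\beta_N}$. Thus, unlike in the plane, the limit shape depends on the initial set.

## 1. Introduction

Let $d\ge2$, and let $M$ be a centred Gaussian vector field with covariance $(s\wedge t)\,b(x-y)$, where
$$b(x)=B_N(|x|)\,I+\big(B_L(|x|)-B_N(|x|)\big)\,xx^{\top}/|x|^2 .$$
As in [vB], $b$ is smooth and nonconstant, has bounded derivatives, and satisfies $b(0)=I$. The *isotropic Brownian flow* (IBF) $\Phi_{s,t}$ is generated by $dx_t=M(dt,x_t)$. Write $\Phi_t=\Phi_{0,t}$ and $\mathcal W_t(K)=\bigcup_{s\le t}\Phi_s(K)$, and let $B(x,r)$ denote the closed ball.

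Put $\beta_L=-B_L''(0)$ and $\beta_N=-B_N''(0)$. The top Lyapunov exponent is $\lambda=\frac12((d-1)\beta_N-\beta_L)$. The flow is *incompressible* (volume preserving) when $B_N=B_L+rB_L'/(d-1)$. In that case $\beta_N=\frac{d+1}{d-1}\beta_L$ and $\lambda=d\beta_L/2$.

### Previous results

Each point performs a Brownian motion, but sets grow linearly, as Carmona conjectured.

- Linear lower bounds are due to Cranston, Scheutzow and Steinsaltz [CSS1, SS]. Linear upper bounds are in [CSS2, LS, S], and the bound in [S] depends on the box dimension of the set. The upper and lower bounds do not match.
- Dolgopyat, Kaloshin and Koralov proved a shape theorem for *planar* periodic incompressible flows [DKK2]. For periodic incompressible flows they also showed that the linearly escaping points have full Hausdorff dimension [DKK1].
- For *planar* IBFs with $\lambda>0$, van Bargen [vB, Theorem 2.1] found $c'>0$ with the following property. For every bounded connected $K$ with more than one point and every $\varepsilon>0$, almost surely $B(0,(1-\varepsilon)c't)\subset\mathcal W_t(K)$ for large $t$, while $\mathcal W_t(K)\subset B(0,(1+\varepsilon)c't)$ holds with probability tending to one.
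- Biskamp [Bi] extended this to trajectories, again in the plane and in probability.

To my knowledge, the existence of a speed was open for $d\ge3$, and no positive speed had been computed for any IBF.

### New results

Convergence of sets is in Hausdorff distance.

**Theorem 1 (shape theorem).**

(a) *Let $d\ge2$, and suppose the flow is incompressible and $b$ has compact support. There is a deterministic $c\in(0,\infty)$ such that almost surely, for every bounded $K$ with nonempty interior,*
$$t^{-1}\Phi_t(K)\to B(0,c)\quad\text{and}\quad t^{-1}\mathcal W_t(K)\to B(0,c).$$

(b) *For every planar IBF with $\lambda>0$, both of van Bargen's inclusions hold almost surely for all large $t$.*

For $p\in[0,d]$ with fractional part $\nu$, define
$$\Lambda(p)=\tfrac12\big[\beta_N\,p(d-p)-(\beta_N+\beta_L)\,\nu(1-\nu)\big],\qquad \sigma(\Delta)=\Big(2\max_{0\le p\le\Delta}\Lambda(p)\Big)^{1/2}.$$
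Then $\Lambda(d-p)=\Lambda(p)$, and $\Lambda(p)=\lambda p+\beta_Lp^2/2$ for $p\le1$.

**Theorem 2 (upper bound).** *For every IBF and every compact $K$ of upper box dimension $\Delta$, almost surely*
$$\limsup_{t\to\infty}\ t^{-1}\max_{x\in K}|\Phi_t(x)|\le\sigma(\Delta)\le\sqrt{\lfloor d^2/4\rfloor\beta_N}.$$

We show that this bound is attained under either of two hypotheses.

**(S)** $d\ge3$, $\lambda>0$, and $b$, $Db$, $D^2b$ are $O(|x|^{-d})$ at infinity.

**(H)** The flow is incompressible, and $B_L(r)=h(r^2/2)$ where, for some $\Gamma$,
$$|h^{(j)}(s)|\le\Gamma(1+s)^{-2-j}\quad(0\le j\le3),\qquad 1-h(s)\ge\min(s,1)/\Gamma .$$
Moreover $d\ge C_\Gamma$, a constant depending only on $\Gamma$.

For example, the incompressible flow with $B_L(r)=e^{-r^2/2}$ satisfies (S) for all $d\ge3$ and (H) for all large $d$.

**Theorem 3 (exact speeds).** *Assume (S) or (H). There is $p_0>0$, with $p_0=d/C_\Gamma$ under (H), such that $\Lambda$ is strictly increasing on $[0,p_0]$ and the following holds. Let $K$ be a nonempty compact set whose Hausdorff and upper box dimensions both equal $\Delta$.*

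(a) *If $\Delta\le p_0$, then almost surely $t^{-1}\Phi_t(K)\to B\big(0,\sqrt{2\Lambda(\Delta)}\big)$.*

(b) *If $0<p<\min(\Delta,p_0)$ and $|v|^2=2\Lambda(p)$, then almost surely*
$$\dim_H\{x\in K:\ \Phi_t(x)/t\to v\}=\Delta-p .$$

So under (H), smooth curves have speed exactly $\sqrt{(d-1)\beta_N}$. Smooth $k$-dimensional discs with $k\le d/C_\Gamma$ have speed exactly $\sqrt{k(d-k)\beta_N}$.

The last result shows that the planar statement cannot be carried over verbatim. Both a restriction on $K$ and the use of Hausdorff convergence are needed in Theorem 1(a).

**Corollary 4.** *There is an absolute constant $C$ such that, for all large $d$, some incompressible IBF with compactly supported $b$ has the following properties.*

(a) *Smooth curves have speed $\sqrt{(d-1)\beta_N}$, whereas $d\sqrt{\beta_N}/C\le c\le d\sqrt{\beta_N}/2$.*

(b) *For every bounded $K$, $\ \mathbb P\big(B(0,ct/2)\subset\mathcal W_t(K)\big)\to0$.*

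I do not determine $c$ exactly, nor the speed of curves in low dimensions.

The proof of Theorem 1 uses the curvature of the ball to straighten optimal paths, an idea familiar from first-passage percolation, together with the ball chasing of [SS]. Theorem 2 adapts the ellipsoid covering of Douady and Oesterlé [DO]. Theorem 3 combines the second moment method for directed polymers [Bo] with Falconer's singular value estimate [F].

## 2. Preliminaries

Constants $C$ may change from line to line. Unless stated otherwise, they depend only on $d$ and $b$. Facts (F1) and (F2), and the moment bounds in (F3), are standard [BH, K].

**(F1)** The flow has independent stationary increments, and its law is invariant under Euclidean motions. The map $\Phi_t^{-1}$ has the same law as $\Phi_t$.

**(F2)** We have $|B_L(r)|,|B_N(r)|<1$ for $r>0$. The difference $z_t=\Phi_t(y)-\Phi_t(x)$ is an elliptic diffusion on $\mathbb R^d\setminus\{0\}$ with generator $\sum(\delta_{ij}-b^{ij})\partial_i\partial_j$. The distance $r_t=|z_t|$ has generator
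$$Lf=(1-B_L)f''+(d-1)(1-B_N)f'/r .$$
Since $\log r_t$ has bounded coefficients, $\mathbb E r_t^q\le e^{C_qt}r_0^q$ for all real $q$.

**(F3)** The derivatives of $\Phi_t$, maximised over a compact set, have all moments, as does $D\Phi_t(x)^{-1}$. There is $C_0\ge1$ such that
$$\mathbb P\Big(\sup_{x\in[0,1]^d,\,s\le t}|\Phi_s(x)-x|\ge ut\Big)\le e^{-u^2t/C_0}\qquad(u\ge C_0,\ t\ge1).\tag{2.1}$$
Indeed, the embedding $W^{1,2d}\subset L^\infty$ and Doob's inequality give $\mathbb E\sup_{x,s} e^{\theta\cdot(\Phi_s(x)-x)}\le e^{C(1+|\theta|^2)t}$, which implies (2.1).

By (2.1) and Borel–Cantelli, for fixed $T$ and $\varepsilon$ the following hold almost surely.

- Points of $B(0,n^2)$ move by $o(n)$ during $[nT,(n+1)T]$.
- With $t_j=(1+\varepsilon)^j$ and $j$ large, points of $B(0,t_j^2)$ move by at most $C_0\varepsilon t_j$ during $[t_j,t_{j+1}]$.

We refer to these two statements as *interpolation*.

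**(F4)** Suppose $b$ vanishes outside $B(0,r_b)$. Take finitely many deterministically moving balls that stay at mutual distance greater than $r_b+4$. Then the families of trajectories that remain inside the respective balls are independent. To see this, multiply $M$ by smooth cutoffs equal to one on the 1-neighbourhoods of the balls and zero outside their 2-neighbourhoods. The resulting Gaussian fields are independent and generate the same confined trajectories.

### The derivative

Write $p=k+\nu$ with $k$ an integer and $0\le\nu<1$. For a matrix $A$ with singular values $\alpha_1\ge\dots\ge\alpha_d$, set
$$\varphi^p(A)=\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{\nu},\qquad J_p(A)=|Ae_1\wedge\dots\wedge Ae_k|^{1-\nu}\,|Ae_1\wedge\dots\wedge Ae_{k+1}|^{\nu}.$$
Let $\bar J_p(A)$ be the Haar average of $J_p(AU)$ over $U\in O(d)$. It is invariant under orthogonal multiplication of $A$ on either side. For diagonal $A$, the $k$-volume spanned by the first $k$ columns of $AU$ is at least $\alpha_1\cdots\alpha_k$ times the modulus of the leading $k\times k$ minor of $U$. Hence
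$$\varphi^p/C\le\bar J_p\le\varphi^p.\tag{2.2}$$

**Lemma 2.1.** *The process $A_t=D\Phi_t(x)$ is independent of $(\Phi_t(x))_{t\ge0}$. For $U\in O(d)$,*
$$J_p(A_tU)=e^{\Lambda(p)t}\,\mathcal E\Big(\int\operatorname{tr}\big(P_s\,DM(ds,\Phi_s(x))\big)\Big)_t ,$$
*where $\mathcal E$ is the stochastic exponential and $P_s$ is adapted and symmetric, with $0\le P_s\le I$ and $\operatorname{tr}P_s=p$. In particular $\mathbb E\bar J_p(A_t)=e^{\Lambda(p)t}$.*

*Proof* (cf. [BH, LJ]). We have $dA=d\Xi\,A$, where $\Xi_t=\int_0^t DM(ds,\Phi_s(x))$ is a matrix Brownian motion with
$$d\langle\Xi_{ik},\Xi_{jl}\rangle=\big[\beta_N\delta_{ij}\delta_{kl}+\tfrac12(\beta_L-\beta_N)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})\big]dt .$$
Since $Db(0)=0$, Lévy's theorem shows that $\Xi$ is independent of $\Phi_\cdot(x)$.

Let $\Pi_k$ be the orthogonal projection onto the span of the first $k$ columns of $A_tU$. Itô's formula gives
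$$J_k(A_tU)=e^{k(d-k)\beta_Nt/2}\,\mathcal E\Big(\int\operatorname{tr}(\Pi_k\,d\Xi)\Big)_t .$$
The martingale $\int\operatorname{tr}((\Pi_{k+1}-\Pi_k)\,d\Xi)$ has bracket $\beta_Lt$. So the weighted geometric mean of the formulas for $k$ and $k+1$ acquires the factor $e^{-\nu(1-\nu)\beta_Lt/2}$. This is the claim, with $P=(1-\nu)\Pi_k+\nu\Pi_{k+1}$. ∎

## 3. Straight trajectories of maximal speed

In this section the IBF is arbitrary. "Dyadic" means belonging to $\{1,2,4,\dots\}$.

We use the following path-counting bound. Let $\xi(x)\ge0$ be a functional of $(\Phi_s(x)-x)_{s\le t}$, and let $\xi_j(x)$ be the same functional of $(\Phi_{jt+s}(x)-\Phi_{jt}(x))_{s\le t}$. Tile $\mathbb R^d$ by a lattice of cubes, and let $Q$ be one of them. Summing over the cubes visited at times $t,2t,\dots,nt$ and using (F1), we get
$$\mathbb E\sup_{x\in Q}\prod_{j<n}\xi_j(x)\le\Big(\mathbb E\sum_{Q'}\sup\{\xi(x):x\in Q,\ \Phi_t(x)\in Q'\}\Big)^n.\tag{3.1}$$

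### The constant $c$

For $\tau\ge N\ge1$, put
$$X_\tau=\tau^{-1}\sup_{x\in[0,\tau]^d}|\Phi_\tau(x)-x|,\qquad\psi_N(\tau)=N^{-1}\log\mathbb Ee^{NX_\tau}.$$
By (2.1), $\mathbb P(X_\tau\ge u)\le e^{-u^2\tau/C}$ for $u\ge C$. Hence $0\le\psi_N(\tau)\le C_1$.

Write $a=\psi_N(\tau)$. Splitting according to whether $X_\tau$ exceeds a large constant gives
$$\mathbb E\big[(2X_\tau+3)^de^{N\max(X_\tau,a)}\big]\le Ce^{Na}.$$
Let $\delta_j(x)=\tau^{-1}(\Phi_{(j+1)\tau}(x)-\Phi_{j\tau}(x))$. The set $\Phi_\tau([0,\tau]^d)$ meets at most $(2X_\tau+3)^d$ lattice cubes of side $\tau$. So (3.1) gives, for every integer $n\ge1$,
$$\mathbb E\exp\Big(N\sup_{x\in[0,n\tau]^d}\sum_{j<n}\max(|\delta_j(x)|,a)\Big)\le n^d(Ce^{Na})^n\le e^{n(Na+C_2)}.\tag{3.2}$$
The supremum is at least $nX_{n\tau}$. Jensen's inequality therefore yields
$$\psi_N(n\tau)\le\psi_N(\tau)+C_2/N.\tag{3.3}$$

Define $c_N=\inf\{\psi_N(\tau):\tau\ge N\text{ dyadic}\}$. This is nondecreasing in $N$, and we set $c=\lim_N c_N\le C_1$.

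By (3.2), $\mathbb P(X_{n\tau}\ge a+(C_2+1)/N)\le e^{-n}$. Centre the cube at the origin, and apply Borel–Cantelli and interpolation. Then optimise over $\tau$ and let $N\to\infty$. We obtain that almost surely, for all bounded $K$,
$$\limsup_{t\to\infty}\ t^{-1}\sup_{x\in K}|\Phi_t(x)|\le c.\tag{3.4}$$

### Attaining the speed $c$

**Proposition 3.1.** *There is $p_*>0$ with the following property. Fix $\varepsilon>0$ and a unit vector $e$. For dyadic $T$, let $q(T)$ be the probability that no $x\in B(0,\varepsilon T)$ satisfies*
$$e\cdot\Phi_s(x)\ge cs-\varepsilon T\quad\text{for all }s\le T.$$
*Then $q(T)\le1-p_*$ for large $T$. If $b$ has compact support, then $\sum_{T\text{ dyadic}}q(T)<\infty$.*

*Proof.* Let $m\ge m_0$ be dyadic, where $m_0$ is a large constant. Put
$$N=m^2,\qquad n=m^3,\qquad\tau=T/m,\qquad\text{so that }n\tau=NT .$$
It is essential that all constants below are independent of $m$ and $T$. Call $T$ *$m$-regular* if $\tau\ge m^4$ and
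$$\psi_N(n\tau)\ge\psi_N(\tau)-2C_2/N .$$

*Step 1: at most $Cm^3$ dyadic $T$ are not $m$-regular.* Suppose the last inequality fails at dyadic scales $\tau_1,\tau_2,\dots\ge m^4$ with $\tau_{i+1}\ge n\tau_i$. By (3.3),
$$\psi_N(\tau_{i+1})\le\psi_N(n\tau_i)+C_2/N\le\psi_N(\tau_i)-C_2/N .$$
Such a sequence has at most $CN$ terms. Hence there are at most $CN\log n\le Cm^3$ irregular scales.

*Step 2: a fast trajectory is straight.* Let $T$ be $m$-regular and $a=\psi_N(\tau)$. Since $\psi_{2N}(n\tau)\le C_1$, the Paley–Zygmund inequality for $e^{NX_{n\tau}}$ gives
$$\mathbb P(X_{n\tau}\ge a-C/N)\ge e^{-CN}.$$
By (3.2) and (2.1), outside an event of probability $2e^{-n}$, every trajectory from $[0,n\tau]^d$ has two properties:

- it satisfies $\sum_{j<n}\max(|\delta_j|,a)\le n(a+C/N)$;
- it moves by at most $C_0\tau$ during each interval $[j\tau,(j+1)\tau]$, $j<n$.

Since $n=mN$ and $m$ is large, with probability at least $e^{-CN}$ there is such a trajectory which also satisfies $\sum_j e'\cdot\delta_j\ge n(a-C/N)$ for some unit vector $e'$.

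For this trajectory, consider the nonnegative numbers
$$\epsilon_j=\max(|\delta_j|,a)-e'\cdot\delta_j,\qquad\epsilon_j'=\max(|\delta_j|,a)-a .$$
Both sequences have sum at most $Cn/N$. Also $|\delta_j-ae'|^2\le\epsilon_j'^{\,2}+2a\epsilon_j\le C(\epsilon_j+\epsilon'_j)$. By Cauchy–Schwarz,
$$\sum_{j<n}|\delta_j-ae'|\le Cn/m=CN.\tag{3.5}$$
Replace $e'$ by a nearest point of a fixed $1/m$-net of the sphere, which has at most $(Cm)^d$ points. It follows that for some *deterministic* $e'$, a trajectory with the two properties above and (3.5) exists with probability at least $e^{-CN}$.

*Step 3: straight trajectories have bounded entropy.* Put
$$\zeta(x)=\tau^{-1}\sup_{s\le T}|\Phi_s(x)-x-sae'|,\qquad\zeta_*=\min_{x\in Q}\zeta(x),\qquad Q=[0,\tau]^d .$$
Split $[0,NT]$ into $N$ intervals of length $T$. The trajectory from Step 2 satisfies $\sum_{i<N}\zeta_i\le CN$.

If $x\in Q$ and $\Phi_T(x)$ lies in a lattice cube $Q'$ of side $\tau$, then $\zeta(x)\ge\tau^{-1}\operatorname{dist}(Q',Q+aTe')$. Hence
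$$\sum_{Q'}\sup\{e^{-\zeta(x)}:x\in Q,\ \Phi_T(x)\in Q'\}\le Ce^{-\zeta_*/2}.$$
Now apply (3.1) with time step $T$ and $\xi=e^{-\zeta}$. This gives
$$e^{-CN}\le n^d\big(C\,\mathbb Ee^{-\zeta_*/2}\big)^N .$$
Thus $\mathbb Ee^{-\zeta_*/2}\ge1/C$. By isotropy, there are constants $p_*>0$ and $C_3$ such that
$$\mathbb P\big(\exists x:\ |\Phi_s(x)-sae|\le C_3T/m\ \text{ for all }s\le T\big)\ge p_*.\tag{3.6}$$

*Step 4: independent trials.* Let $m(T)$ be the largest $m$ for which $T$ is $m$-regular. By Step 1, it exists for large $T$ and tends to infinity. Since $a\ge c_{m(T)^2}\to c$, the first claim follows from (3.6).

If $b$ has compact support, translate the tube in (3.6) by the vectors $i(2C_3+1)(T/m)e_1$, for $0\le i\le\sqrt m$. These shifts are $O(T/\sqrt m)=o(T)$, and the corresponding events are independent by (F4). So $q(T)\le(1-p_*)^{\sqrt{m(T)}}$ for large $T$.

A scale with $m(T)=m$ is not $2m$-regular, so there are at most $Cm^3$ such scales. Finally, $\sum_m m^3(1-p_*)^{\sqrt m}<\infty$. ∎

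## 4. Proof of Theorem 1

Proposition 3.1 produces a fast trajectory starting within distance $\varepsilon T$ of $K$. We need one starting in $K$. The link is that the preimage of a half-space is connected and unbounded, in every dimension.

The first lemma is a form of the ball chasing of [SS].

**Lemma 4.1.** *For each $\rho>0$ there are $\kappa,\kappa',C>0$ with the following property. Let $S$ be closed and connected, with $\operatorname{diam}\Phi_t(S)\ge2\rho$ for all $t$ almost surely. Then for every point $o$, the distance $D_t=\operatorname{dist}(o,\Phi_t(S))$ satisfies*
$$\mathbb Ee^{\kappa D_t}\le C\big(1+e^{\kappa D_0-\kappa't}\big).$$

*Proof.* Choose $x,y\in S$ with $|x-o|=D_0$ and $|x-y|=\rho$. Write $x_1,y_1$ for their images at time 1. Then
$$D_1-D_0\le Y:=\min(|x_1-o|,|y_1-o|)-D_0 ,$$
and $|Y|\le|x_1-x|+|y_1-x|$ has uniformly Gaussian tails. If $D_0>0$ and $e=(x-o)/D_0$, then
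$$Y\le e\cdot(x_1-x)-\big(e\cdot(x_1-y_1)\big)^++\frac{|x_1-x|^2+|y_1-x|^2}{2D_0}.$$
The first term has mean zero. By (F2), $x_1-y_1$ has full support. By compactness, the mean of the positive part is therefore bounded below by a positive constant depending on $\rho$.

So for small $\kappa,\kappa'$ we have $\mathbb Ee^{\kappa Y}\le e^{-\kappa'}$ whenever $D_0$ is large. In all cases, $\mathbb Ee^{\kappa D_1}\le e^{\kappa D_0-\kappa'}+C$. Iterate this inequality. A fractional time step costs a constant factor. ∎

The lemma applies with $\rho=1$ to every closed, connected, unbounded set. For this value of $\rho$, put $c_*=\kappa'/(4\kappa)$.

**Lemma 4.2.** *Suppose the flow is incompressible and $b$ has compact support. Let $K$ be a ball. Then for all large $\ell$ and every closed, connected, unbounded $S$ with $\operatorname{dist}(0,S)\le c_*\ell$,*
$$\mathbb P(\Phi_\ell(K)\cap S=\emptyset)\le C\exp\big(-\kappa(\log\ell)^{1/3}\big).$$
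*The constants may depend on $K$, but not on $S$.*

*Proof. Step 1: a two-point estimate.* We claim that for a Borel set $E$, $n\ge1$ and $|x-y|\ge1/n$,
$$\mathbb P\big(\Phi_1(x)\in E,\ \Phi_1(y)\in E\big)\le C|E|\big(n^{-1}+n^{2d}|E|\big).\tag{4.1}$$
The sum and the difference $z_t$ of the two trajectories have zero covariation, and their coefficients depend only on $z_t$. Given $(z_t)$, the sum at time 1 is therefore Gaussian with covariance $2\int_0^1(I+b(z_s))\,ds\ge I/C$. So the left side of (4.1) is at most $C\,\mathbb E|E\cap(E-z_1)|$.

By (F2) with $q=-1$, we have $\mathbb P(|z_1|\le n^{-2})\le C/n$.

The density of $z_1$ at $w$ is at most $C\varrho^{-d}$, where $\varrho=\min(|w|,1)$. Indeed, after rescaling space by $\varrho$, the forward equation on $B(w,\varrho/2)$ is uniformly parabolic with uniformly smooth coefficients, so the interior $L^1$–$L^\infty$ estimate applies. Since $\int|E\cap(E-w)|\,dw=|E|^2$, (4.1) follows.

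*Step 2: the volume of $K$ spreads out.* Incompressibility gives $Lf=r^{1-d}(r^{d-1}(1-B_L)f')'$. Define $f$ by
$$f(1)=0,\qquad f'(r)=\frac{\min(r,\sqrt d)^d}{r^{d-1}(1-B_L(r))}.$$
Then $Lf=d\,\mathbf 1_{\{r<\sqrt d\}}$ and $0<f'\le C(1+1/r)$. By Itô's formula,
$$\mathbb E\int_0^t\mathbf 1_{\{r_s<\sqrt d\}}\,ds\le C\big(1+\sqrt t+r_0+|\log r_0|\big).$$
Integrate over starting pairs in $K\times K$, take $t=\sqrt\ell$, and use preservation of volume. We find a deterministic time $u\le\sqrt\ell$ such that the sets $K_w=\Phi_u(K)\cap(w+[0,1)^d)$, $w\in\mathbb Z^d$, satisfy
$$\mathbb E\sum_w|K_w|^2\le C\ell^{-1/4}.\tag{4.2}$$

*Step 3: good cubes.* Let $S'=\Phi_{u+1,\ell}^{-1}(S)$ and $R=(\log\ell)^{1/3}$. The set $S'$ is independent of $\Phi_u$. By (F1) and Lemma 4.1,
$$\mathbb P(\operatorname{dist}(w,S')>R)\le Ce^{-\kappa R}\qquad\text{for }|w|\le c_*\ell .$$
Call $w$ *good* if $|w|\le c_*\ell$, $|K_w|\le\ell^{-1/8}$ and $\operatorname{dist}(w,S')\le R$. The expected sum of $|K_w|$ over all other $w$ is at most $C(\ell^{-1}+\ell^{-1/8}+e^{-\kappa R})$. Here the first term comes from Chebyshev's inequality and the second from (4.2). So, outside an event of probability $Ce^{-\kappa R}$,
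$$\sum_{w\text{ good}}|K_w|\ge|K|/2.\tag{4.3}$$

*Step 4: the remaining unit of time.* Condition on $\Phi_u$ and $S'$, and assume (4.3). We need $\Phi_{u,u+1}^{-1}(S')$ to meet $\Phi_u(K)$. By (F1), we may replace $\Phi_{u,u+1}^{-1}$ by $\Psi_1$, where $\Psi$ is an independent copy of the flow.

Let $n=\lfloor\ell^{1/(16d+8)}\rfloor$, so that $n^{2d+1}|K_w|\le1$ for good $w$. Since $S'$ is connected and unbounded, for good $w$ it contains points $y_1,\dots,y_n$ with $|y_i-w|=R+i/n$. Let $Z_w$ count the indices $i$ for which $\Psi_1(y_i)\in K_w$ and $\Psi_s(y_i)\in B(w,3R)$ for all $s\le1$.

The Gaussian density and a Brownian bridge estimate give $\mathbb EZ_w\ge e^{-CR^2}n|K_w|$. By (4.1), $\mathbb EZ_w^2\le Cn|K_w|$. Therefore
$$\mathbb P(Z_w>0)\ge e^{-CR^2}n|K_w| .$$
By (F4), the variables $Z_w$ are independent as $w$ ranges over a residue class modulo $\lceil7R\rceil$. By (4.3), for some class the sum of these probabilities is at least $R^{-d}e^{-CR^2}n/C\ge\sqrt n$. So the conditional probability of failure is at most $e^{-\sqrt n}$. ∎

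**Proof of Theorem 1(a).** In view of (3.4), it suffices to treat $\Phi_t(K)$ for countably many balls $K$. Lemma 4.2, applied to a half-space, and (3.4) give $c\ge c_*>0$.

Fix a unit vector $e$ and a small $\varepsilon>0$. Given $t$, let $T\in[t,2t)$ be dyadic, let $\ell=2\varepsilon t/c_*$, and put
$$S=\Phi_{\ell,t}^{-1}\{y:\ e\cdot y\ge c(t-\ell)-2\varepsilon t\}.\tag{4.4}$$
This set is closed, connected, unbounded and independent of $\Phi_\ell$. By Proposition 3.1, $\operatorname{dist}(0,S)\le c_*\ell$ with probability at least $1-q(T)$. If $\Phi_\ell(K)$ meets $S$, then $\max_{x\in K}e\cdot\Phi_t(x)\ge(c-C\varepsilon)t$.

By Proposition 3.1 and Lemma 4.2, the failure probabilities are summable along $t_j=(1+\varepsilon)^j$. Interpolating and letting $\varepsilon\downarrow0$, we get
$$\liminf_{t\to\infty} t^{-1}\max_{x\in K}e\cdot\Phi_t(x)\ge c\quad\text{almost surely}.$$
Together with (3.4) and strict convexity of the ball, this gives $\operatorname{dist}(cte,\Phi_t(K))=o(t)$.

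It remains to fill the interior. Let $0<\vartheta<1$. Preservation of volume and the isodiametric inequality give $\operatorname{diam}\Phi_t(K)\ge\operatorname{diam}K$. So Lemma 4.1 applies on the time interval $[\vartheta n,n]$ with $o=\vartheta cne$, and shows that
$$\mathbb P\big(\operatorname{dist}(o,\Phi_n(K))>\operatorname{dist}(o,\Phi_{\vartheta n}(K))+\varepsilon n\big)\le Ce^{-\kappa\varepsilon n}.$$
Hence $\operatorname{dist}(\vartheta cte,\Phi_t(K))=o(t)$ almost surely. Taking a countable dense set of pairs $(\vartheta,e)$ finishes the proof. ∎

**Proof of Theorem 1(b).** Define $S$ by (4.4). By the first claim of Proposition 3.1, for large $t$ we have $\operatorname{dist}(0,S)\le c_*\ell$ with probability at least $p_*$. On this event, (F1) and Lemma 4.1 show that $\Phi_\ell^{-1}(S)$ meets a fixed large ball $K_0$ with conditional probability at least $1/2$.

So for all large $t$, with probability at least $p_*/2$, the set $\Phi_t(K_0)$ contains a point of norm at least $(c-C\varepsilon)t$. Van Bargen's upper bound in probability forces $c\le c'$. Now (3.4) gives the almost sure outer inclusion. The almost sure inner inclusion is part of his theorem. ∎

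## 5. Proof of Theorem 2

Write $K^\rho$ for the closed $\rho$-neighbourhood of $K$.

**Proposition 5.1.** *Let $0<\Delta\le d$ and $u>\sigma(\Delta)$. There are $T>0$ and $\eta\in(0,u^2)$ with the following property. Let $K$ be a random compact set, independent of the flow, such that*
$$\mathbb E\int_{K^\rho}e^{u|y|}\,dy=O(\rho^{d-\Delta})\quad\text{for }\rho\le1 .$$
*Then there is $C<\infty$ such that, for all unit vectors $e$ and all $n$ and $\ell$,*
$$\mathbb P\Big(\max_{x\in K}e\cdot\Phi_{nT}(x)\ge\ell\Big)\le Ce^{-u\ell+(u^2-\eta)nT}.$$

*Proof.* Put $p=d-\Delta$, $k=\lfloor p\rfloor$, $\theta=ue$ and
$$m_n(\rho)=\mathbb E\int_{\Phi_{nT}(K)^\rho}e^{\theta\cdot y}\,dy,\qquad 0<\rho\le\delta\le1 .$$
We will choose $T$ first and then $\delta$.

Let $\Psi=\Phi_{nT,(n+1)T}^{-1}$. A point $y$ belongs to $\Phi_{(n+1)T}(K)^\rho$ exactly when $\Psi(B(y,\rho))$ meets $\Phi_{nT}(K)$. The set $\Psi(B(y,\rho))$ is independent of $\Phi_{nT}(K)$ and has the law of $y+\Psi(B(0,\rho))$. So if $\Psi(B(0,\rho))$ is covered by balls $B(x_i,\rho')$ chosen as a function of $\Psi$, then
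$$m_{n+1}(\rho)\le\mathbb E\sum_ie^{-\theta\cdot x_i}\,m_n(\rho').\tag{5.1}$$

Let $A=D\Psi(0)$, with singular values $\alpha_i$. Put
$$Q=\|A^{-1}\|\sup_{B(0,1)}\|D^2\Psi\|,\qquad R=\rho(1+\delta Q).$$
By Taylor's formula, $\Psi(B(0,\rho))$ lies in the ellipsoid $\Psi(0)+A\,B(0,R)$. Take $\rho'=\min(\delta,R\alpha_{k+1})$. We can cover $\Psi(B(0,\rho))$ by
$$\mathcal N\le C\prod_i\max(1,R\alpha_i/\rho')$$
balls of radius $\rho'$ centred in that set. There are two cases.

- If $\rho'=R\alpha_{k+1}$, then $\mathcal N\rho'^p\le CR^p\varphi^p(A)$.
- Otherwise, $\mathcal N\rho'^p\le CR^j\delta^{p-j}\varphi^j(A)$ for some integer $j>p$.

Since $\rho\le\delta$, in both cases
$$\mathcal N\rho'^p\le C\rho^p(1+\delta Q)^d\,\Sigma(A),\qquad\text{where }\ \Sigma=\varphi^p+\sum_{j=k+1}^d\varphi^j .$$

Let $\omega_\delta=\sup_{|x|\le\delta}|\Psi(x)-\Psi(0)|$. By (5.1), the quantity $\sup_{\rho\le\delta}\rho^{-p}m_n(\rho)$ grows in each step by a factor of at most
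$$C\,\mathbb E\big[e^{-\theta\cdot\Psi(0)+u\omega_\delta}(1+\delta Q)^d\,\Sigma(A)\big].$$
By (F1), (F3) and dominated convergence, as $\delta\to0$ this tends to $C\,\mathbb E[e^{-\theta\cdot\Psi(0)}\Sigma(A)]$. By Lemma 2.1, (2.2) and the symmetry of $\Lambda$, the limit is at most $Ce^{(u^2+\sigma(\Delta)^2)T/2}$, with $C$ independent of $T$.

Set $\eta=(u^2-\sigma(\Delta)^2)/4$. Choose $T$ large, and then $\delta$ small, so that the factor is at most $e^{(u^2-\eta)T}$. Then $m_n(\delta)\le Ce^{(u^2-\eta)nT}$.

On the event in the statement, the integral defining $m_n(\delta)$ is at least $|B(0,\delta)|e^{u(\ell-1)}$. Markov's inequality completes the proof. ∎

To prove Theorem 2, apply the proposition with $\ell=unT$ and with $\Delta$ slightly larger than the upper box dimension of $K$, or equal to $d$. Use Borel–Cantelli for a fine net of directions $e$, and interpolate. Continuity of $\sigma$ gives the first inequality. The second holds because $\Lambda$ is convex between consecutive integers. ∎

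## 6. Proof of Theorem 3

We weight each trajectory by its displacement and by the stretching of its $p$-dimensional volume element. A supersolution controls well-separated pairs of trajectories. The stretching weight controls close pairs.

### A supersolution

For a symmetric matrix $P$, define $G_P(z)^i=\sum_{j,l}P_{jl}\,\partial_lb^{ij}(z)$. Let $g(r)$ and $\tilde g(r)$ be the suprema of $|G_P(z)|$ and of the operator norm $\|DG_P(z)\|$, taken over $|z|=r$ and over $0\le P\le I$ with $\operatorname{tr}P=p$. Put
$$V=2\Lambda(p)\max(|B_L|,|B_N|)+2\sqrt{2\Lambda(p)}\,g+p\tilde g .$$

**Lemma 6.1.** *Assume (S) or (H). There is $p_0\in(0,2\lambda/\beta_L)$, with $p_0=d/C_\Gamma$ under (H), such that $\Lambda$ is strictly increasing on $[0,p_0]$. There is also a decreasing $C^2$ function $F:(0,\infty)\to[1,\infty)$ such that, for all $p\le p_0$,*
$$LF+2g|F'|+VF\le0.\tag{6.1}$$

*Proof under (S).* Fix $0<\eta<\min(2\lambda/\beta_L,\,d-2)$, and set
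$$f(r)=r^\eta\exp\Big(-\int_1^r\frac{(d-1)(1-B_N(s))}{s(1-B_L(s))}\,ds\Big),\qquad F(r)=1+\int_r^\infty f .$$
Then $LF=-\eta(1-B_L)f/r$. Let $p\le1$.

For $r\le1$, we have $f\asymp r^{\eta-1-2\lambda/\beta_L}$, so $-LF\asymp rf\asymp F$. Also $g\le Cpr$ and $V\le Cp$.

For $r\ge1$, we have $f\asymp r^{\eta+1-d}$, $F\asymp1$ and $-LF\asymp r^{\eta-d}$. Also $g+V\le Cpr^{-d}$.

So (6.1) holds for small $p$. Since $\lambda>0$, $\Lambda$ is strictly increasing on $[0,1]$.

*Proof under (H).* Here constants depend only on $\Gamma$, and not on $d$. Write $s=r^2/2$ and $u=1/(1+r^2)$. Then
$$b(z)=f(s)I-\frac{h'(s)}{d-1}zz^\top,\qquad\text{where }\ f=h+\frac{2sh'}{d-1}.$$
Consequently
$$G_P(z)=f'Pz-\frac{h''\,(z\cdot Pz)\,z+h'\,(Pz+pz)}{d-1}.$$
It follows that $g\le Cru^3$ and $\tilde g\le Cu^3$. Since $\Lambda(p)\le Cpd$, we also get $V\le C(pd+1)u^2$.

Take $F=(1+r^{-2})^{d/4}$. Then
$$\frac{F'}F=-\frac d2\cdot\frac ur,\qquad\frac{F''}F\le\frac d2\cdot\frac u{r^2}\Big(\frac d2+3\Big).$$
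Moreover, $1-B_L\ge r^2u/C$ and
$$(d-1)(1-B_N)=(d-1)(1-B_L)-r^2h'\ge(d-C)(1-B_L).$$
For $d\ge C$, the left side of (6.1) is therefore at most
$$\big(-d^2/C+Cd+Cpd\big)u^2F .$$
This is negative when $d\ge C_\Gamma$ and $p\le d/C_\Gamma$, provided $C_\Gamma$ is large enough.

Finally, $2\lambda/\beta_L=d$. Since $\beta_L\le\beta_N$, we have $2\Lambda'(p)\ge\beta_N(d-2p-2)>0$ at noninteger $p\le p_0$. ∎

### Points with a prescribed velocity

**Proposition 6.2.** *Let $p\in(0,p_0)$ be noninteger, let $|v|^2<2\Lambda(p)$, and let $K$ be compact with $\dim_HK>p$. Then almost surely some $x\in K$ satisfies $\Phi_t(x)/t\to v$.*

*Proof.* Write $\Lambda=\Lambda(p)$ and fix $\gamma$ with $|v|^2/2<\gamma<\Lambda$. For a block length $T$, define
$$w(x)=e^{v\cdot(\Phi_T(x)-x)-|v|^2T/2-\Lambda T}\,\bar J_p(D\Phi_T(x)),\qquad\hat w(x)=e^{(\gamma-\Lambda)T}\,\bar J_p(D\Phi_T(x)).$$
Let $W_n(x)$ and $\hat W_n(x)$ be the products of the corresponding weights over the first $n$ blocks of the trajectory of $x$. By Lemma 2.1, $\mathbb EW_n(x)=1$. Under $W_n(x)\,d\mathbb P$, the first $n$ block increments are independent with law $N(Tv,TI)$.

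*Step 1: separated pairs.* We claim that for $x\ne y$,
$$\mathbb E[W_n(x)W_n(y)]\le F(|x-y|).\tag{6.2}$$
By Lemma 2.1, $w(x)$ is an average over $U\in O(d)$ of stochastic exponentials $\mathcal E(Y^x)_T$, where
$$dY^x=v\cdot M(dt,\Phi_t(x))+\operatorname{tr}\big(P_t\,DM(dt,\Phi_t(x))\big).$$
The same holds for $y$, with a matrix process $P'_t$. With $z=z_t$, direct computation gives
$$d\langle z,Y^x+Y^y\rangle=-\big(G_P(z)+G_{P'}(z)\big)\,dt,$$
$$d\langle Y^x,Y^y\rangle=\big[v\cdot b(z)v+v\cdot(G_{P'}-G_P)(z)-\operatorname{tr}(P'DG_P(z))\big]dt\le V(r_t)\,dt .$$
In the first identity, the terms $(b-I)v$ and $(I-b)v$ have cancelled.

By (6.1), $\mathcal E(Y^x)_t\,\mathcal E(Y^y)_t\,F(r_t)$ is a nonnegative supermartingale. Averaging over both frames gives $\mathbb E[w(x)w(y)F(r_T)]\le F(r_0)$. Iterating and using $F\ge1$ proves (6.2).

*Step 2: close pairs.* Falconer's estimate [F, Lemma 2.2] states that for noninteger $p\in(0,d)$ and invertible $A$, the average of $|Ae|^{-p}$ over unit vectors $e$ is at most $C_{p,d}/\varphi^p(A)$.

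Let $y\to x$ with $(y-x)/|y-x|\to e$, and put $A=D\Phi_T(x)$. The variables $\hat w(x)$, $w(y)$ and $r_0/r_T$ have uniformly bounded moments of all orders. By uniform integrability and the independence in Lemma 2.1,
$$r_0^p\,\mathbb E[\hat w(x)w(y)r_T^{-p}]\longrightarrow e^{(\gamma-2\Lambda)T}\,\mathbb E\big[\bar J_p(A)^2|Ae|^{-p}\big].$$
By isotropy the limit does not depend on $e$, so we may average over $e$. Falconer's estimate and (2.2) then bound the limit by $C_{p,d}\,e^{(\gamma-\Lambda)T}$.

Fix $T$ so that this bound is below $1/2$. From now on, constants may depend on $p,v,T$. Since $\mathbb E[\hat w(x)w(y)]$ is bounded, there is $\delta>0$ such that
$$\mathbb E\big[\hat w(x)w(y)(1+r_T^{-p})\big]\le1+r_0^{-p}\qquad\text{whenever }r_0\le\delta.\tag{6.3}$$

*Step 3: a truncated second moment.* Let $E_n(x)$ be the event that
$$|\Phi_{jT}(x)-x-jTv|\le R+j^{2/3}\quad\text{for all }j\le n .$$
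Choose $R$ so that $\mathbb E[W_n(x)\mathbf 1_{E_n(x)}]\ge1/2$ for all $n$. Since $\gamma>|v|^2/2$, on $E_n(x)$ we have $W_j(x)\le C\hat W_j(x)$ for all $j\le n$.

Let $\tau=n\wedge\min\{j\ge0:r_{jT}>\delta\}$. Use (6.2) after block $\tau$, and use (6.3) with optional stopping before it. This gives
$$\begin{aligned}\mathbb E[W_n(x)W_n(y)\mathbf 1_{E_n(x)}]&\le F(\delta)\,\mathbb E[W_\tau(x)W_\tau(y)\mathbf 1_{E_\tau(x)}]\\&\le C\,\mathbb E[\hat W_\tau(x)W_\tau(y)]\le C\big(1+|x-y|^{-p}\big).\end{aligned}$$

By Frostman's lemma, $K$ carries a probability measure $\mu$ with
$$\mathcal I(\mu)=\iint\big(1+|x-y|^{-p}\big)\,\mu(dx)\mu(dy)<\infty .$$
The variable $Z_n=\int W_n(x)\mathbf 1_{E_n(x)}\,\mu(dx)$ satisfies $\mathbb EZ_n\ge1/2$ and $\mathbb EZ_n^2\le C\mathcal I(\mu)$. So each of the decreasing compact sets $\{x\in K:E_n(x)\text{ holds}\}$ is nonempty with probability at least $1/(C\mathcal I(\mu))$. The same is then true of their intersection. By interpolation, every point of the intersection has velocity $v$.

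*Step 4: probability one.* Let $\mathcal A$ be the event in the proposition, and let $\mu_n$ be the image of $\mu$ under $\Phi_n$. Step 3, applied at time $n$, gives
$$\mathbb P(\mathcal A\mid\mathcal F_n)\ge\frac1{C\,\mathcal I(\mu_n)},$$
where $(\mathcal F_t)$ is the filtration of the flow.

As $r_0\to0$, we have $r_0^p\,\mathbb Er_1^{-p}\to e^{-p\lambda+p^2\beta_L/2}$. This limit is less than 1 because $p<2\lambda/\beta_L$. Together with (F2), this yields $\mathbb Er_1^{-p}\le\vartheta r_0^{-p}+C$ for some $\vartheta<1$ and all $r_0$.

Hence $\sup_n\mathbb E\mathcal I(\mu_n)<\infty$, and by Fatou's lemma $\liminf_n\mathcal I(\mu_n)<\infty$ almost surely. Lévy's zero–one law now gives $\mathbb P(\mathcal A)=1$. ∎

**Proof of Theorem 3(a).** Apply Proposition 6.2 to a countable dense set of velocities with $|v|^2<2\Lambda(\Delta)$. Theorem 2 supplies the matching outer bound, since $\sigma(\Delta)^2=2\Lambda(\Delta)$. ∎

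**Proof of Theorem 3(b).** Let $\mathcal P_\gamma$ be dyadic fractal percolation with retention probability $2^{-\gamma}$ in a cube containing $K$, independent of the flow. We use Hawkes's theorem [MP, Theorem 9.5]. For a Borel subset $E$ of the cube, it gives the following.

- If $\dim_HE<\gamma$, then $E\cap\mathcal P_\gamma=\emptyset$ almost surely.
- If $0\le p'<\dim_HE-\gamma$, then $\dim_H(E\cap\mathcal P_\gamma)>p'$ with positive probability.

For Borel sets, the first statement is a covering bound, and the second follows by passing to a compact subset. Let $E_v$ be the Borel set of points of $K$ with velocity $v$.

If $0<\gamma<\Delta-p$, then $\dim_H(K\cap\mathcal P_\gamma)>p$ with positive probability. On that event, Proposition 6.2, applied with a slightly larger noninteger exponent, shows that $E_v$ almost surely meets $\mathcal P_\gamma$. By Fubini's theorem, $\dim_HE_v\ge\gamma$ almost surely.

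If $\Delta-p<\gamma<\Delta$, a first moment count of retained cubes shows that $K\cap\mathcal P_\gamma$ almost surely has upper box dimension at most $\Delta-\gamma<p$. By Theorem 2, it almost surely contains no point of velocity $v$. By Fubini's theorem, $\dim_HE_v\le\gamma$ almost surely. ∎

## 7. Proof of Corollary 4

Let $\chi(|x|^2/2)$ be smooth, compactly supported and positive definite on $\mathbb R^d$, with $\chi(0)=1$. Put $q(s)=e^{-s}\chi(s/R)$ and $Q(x)=q(|x|^2/2)$. Let $b$ be the multiple of $D^2Q-(\operatorname{tr}D^2Q)I$ with $b(0)=I$.

The Fourier transform of $b$ is a positive multiple of $(|\xi|^2I-\xi\xi^\top)\hat Q(\xi)$. So $b$ is a compactly supported incompressible covariance, and its profile is $h=q'/q'(0)$.

For $R$ large, depending on $d$, we have $|h^{(j)}(s)|\le2e^{-s}$ for $j\le3$, and $h'\le-1/4$ on $[0,1]$. Thus (H) holds for all large $d$, with an absolute constant $\Gamma$.

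(a) Every ball contains a disc of dimension $\lfloor d/C_\Gamma\rfloor$. The claim follows from Theorems 1, 2 and 3.

(b) For large $d$ we may choose $u$ with $\sigma(3)=\sqrt{3(d-3)\beta_N}<u<c/2$. Take $T$ and $\eta$ from Proposition 5.1 with $\Delta=3$. Let $\mathcal C$ be an independent copy of the set $\{\Phi_s^{-1}(0):0\le s\le T\}$.

By (F1), (F2) and Kolmogorov's criterion, the path $s\mapsto\Phi_s^{-1}(0)$ is $\frac13$-Hölder, and its Hölder constant has all moments. By (2.1), its maximum has Gaussian tails. So Proposition 5.1 applies to $\mathcal C$.

Let $y=ute_1$. Pulling back by the flow and using (F1), we get, for $nT\le t$,
$$\mathbb P\big(y\in\Phi_s(K)\text{ for some }s\in[nT,(n+1)T]\big)=\mathbb P\big((y+\Phi_{nT}(\mathcal C))\cap K\ne\emptyset\big)\le Ce^{-\eta t}.$$
Summing over $n$ gives $\mathbb P(y\in\mathcal W_t(K))\to0$. Since $y\in B(0,ct/2)$, the claim follows. ∎
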